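# Diameter graphs and ball polytopes beyond dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a finite subset of $\mathbb R^d$, let $D(V)$ be the graph formed by its diameters, and let $\mathcal B(V)$ be the intersection of the unit balls centered at its points. For $d=3$ both objects are controlled by the topology of surfaces: the graphs $D(V)$ have a combinatorial characterization, and $\mathcal B(V)$ has linearly many vertices. We determine what happens in every dimension $d\ge4$.

a) Diameter graphs are universal. Any system of polynomial equations and strict inequalities over the integers can be encoded in a graph, so that the realizations of the graph as a diameter graph in $\mathbb R^d$ retract onto a copy of the solution set, up to stable equivalence. Hence recognizing diameter graphs in $\mathbb R^d$ is complete for the existential theory of the reals, already for bipartite graphs in $\mathbb R^4$. Realization spaces can have arbitrarily complicated topology, and all real algebraic numbers are needed as coordinates.

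b) The maximal number of vertices of an intersection of $n$ unit balls in $\mathbb R^d$ has order $n^{\lceil d/2\rceil}$. So congruent balls behave like arbitrary balls, and the planarity argument behind Vázsonyi's bound has no analogue in higher odd dimensions.

**MSC Numbers (2020):** 52C10, 52A30, 52B05, 05C62, 14P10, 68Q17

## 1. Introduction

The *diameter graph* $D(V)$ of a finite set $V\subset\mathbb R^d$ joins two points of $V$ when their distance equals $\operatorname{diam}V$. One may ask how many edges such a graph can have and, more ambitiously, which graphs occur. It is convenient to start from the graph.

**Definition 1.1 (Realization):** Let $G$ be a graph with at least one edge. A *realization* of $G$ in $\mathbb R^d$ is an injective placement of its vertices in which adjacent vertices are at distance $1$ and all other pairs are at distance less than $1$. The space of all realizations is denoted by $\mathcal R_d(G)$.

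For $d=2$ the realizable graphs are the subgraphs of odd cycles with pendant edges attached.

For $d=3$, Grünbaum, Heppes and Straszewicz [Gr, He, St] proved Vázsonyi's conjecture that $n$ points have at most $2n-2$ diameters. Kupitz, Martini and Perles [KMP] began the description of the extremal sets through the self-duality of their ball polytopes. Swanepoel [Sw1] embedded every diameter graph in the projective plane, and Perlstein and Pinchasi [PP] drew it as a generalized thrackle. Damásdi [Da] has recently completed this program. He proved that a graph is realizable in $\mathbb R^3$ if and only if it is a subgraph of a simple non-bipartite quadrangulation of the projective plane, or equivalently a generalized thrackle.

For $d\ge4$ a new phenomenon appears.

**Example 1.1 (Lenz):** Take two concentric circles of radii $r$ and $\sqrt{1-r^2}$ in orthogonal planes of $\mathbb R^4$. Each point of one is at distance $1$ from each point of the other. Short arcs of these circles therefore realize all complete bipartite graphs.

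Erdős [Er] found the asymptotic number of diameters in these dimensions. Swanepoel [Sw2] showed that for large $n$ the extremal sets are of Lenz type; see also Kupavskii [Ku]. These results concern graphs with very many edges. We are not aware of any characterization of general diameter graphs for $d\ge4$, or of any hardness result for recognizing them. Our main theorem shows that describing them is as hard as solving arbitrary polynomial systems over the reals.

**Definition 1.2 (Shor system):** A *Shor system* $\Sigma$ consists of the inequalities $1=\xi_0<\xi_1<\dots<\xi_n$, where $n\ge1$, and of equations of the forms
$$\xi_i+\xi_j=\xi_k\quad(0\le i\le j<k),\qquad \xi_i\xi_j=\xi_k\quad(1\le i\le j<k).$$
Its *size* is $n$ plus the number of equations. Its set of real solutions is $\operatorname{Sol}(\Sigma)$.

By the work of Mnëv [Mn] and Shor [Sh] (see also [RG]), every system of integer polynomial equations and strict inequalities can be converted in polynomial time into a stably equivalent Shor system. We use only the following three consequences. Here $\exists\mathbb R$ is the class of problems reducible in polynomial time to the existential theory of the reals. It contains NP.

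- (S1) Deciding whether $\operatorname{Sol}(\Sigma)\ne\emptyset$ is $\exists\mathbb R$-complete.
- (S2) Every finite simplicial complex is homotopy equivalent to some $\operatorname{Sol}(\Sigma)$.
- (S3) For every proper subfield $\mathbb F$ of the real algebraic numbers, some Shor system is solvable but has no solution in $\mathbb F$.

**Theorem 1.1 (Universality of diameter graphs):** *Fix $d\ge4$. From a Shor system $\Sigma$ of size $s$ one can construct in polynomial time a graph $G$ with $O(s^2)$ vertices, bipartite if $d=4$, for which there are continuous maps*
$$\pi:\mathcal R_d(G)\to\operatorname{Sol}(\Sigma),\qquad \sigma:\operatorname{Sol}(\Sigma)\to\mathcal R_d(G),\qquad \pi\circ\sigma=\mathrm{id}.$$
*The coordinates of $\pi$ are rational functions, with rational coefficients, of the ratios of squared distances.*

**Corollary 1.1:** *Fix $d\ge4$.*

1. *Deciding whether a graph is a diameter graph in $\mathbb R^d$ is $\exists\mathbb R$-complete, and in particular NP-hard. For $d=4$ this holds for bipartite graphs.*
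2. *Every finite simplicial complex is homotopy equivalent to a retract of some $\mathcal R_d(G)$. The same holds for realizations modulo congruence.*
3. *For every proper subfield $\mathbb F$ of the real algebraic numbers, some diameter graph in $\mathbb R^d$ is not the diameter graph of any subset of $\mathbb F^d$.*
4. *There are $c>0$ and, for infinitely many $n$, a diameter graph on $n$ vertices all of whose realizations in $\mathbb R^d$ contain two points at distance less than $2^{-2^{c\sqrt n}}$.*

Thus, unless $\mathrm{NP}=\exists\mathbb R$, diameter graphs in $\mathbb R^4$ have no characterization by certificates that can be checked in polynomial time. In view of [Da], the dimension $4$ is the first in which this happens.

The situation is parallel to that of convex polytopes, where Steinitz's theorem in dimension $3$ is followed by Richter-Gebert's universality theorem in dimension $4$ [RG]. Universality is also known for unit distance graphs [Sc], and for inscribed polytopes of unbounded dimension [APT]. Those constructions do not apply here, since every unit sphere that imposes a condition must enclose the entire configuration. From [RG] we borrow the idea of storing all variables in one polygon and attaching a separate gadget for each equation. The gadgets themselves rest on Miquel's six circle theorem. Example 1.1 is what allows arbitrarily many of them to share the polygon.

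Our second result concerns the *ball polytope* $\mathcal B(V)=\{x:\|x-v\|\le1\text{ for all }v\in V\}$. Call $x\in\mathcal B(V)$ a *vertex* if the vectors $x-v$ with $v\in V$ and $\|x-v\|=1$ span $\mathbb R^d$. For $d=3$, Euler's formula allows at most $2|V|-4$ vertices, as for ordinary polytopes, although an intersection of balls with different radii can have quadratically many. Bezdek [Be] proved an upper bound theorem in all dimensions for a subclass of ball polytopes. No such theorem holds in general.

**Theorem 1.2:** *For fixed $d\ge4$, the maximal number of vertices of $\mathcal B(V)$ with $|V|=n$ is $\Theta(n^{\lceil d/2\rceil})$. This order is attained by sets of diameter less than $1$.*

The upper bound is standard. The point is the lower bound for odd $d$, which exceeds the bound $O(n^{\lfloor d/2\rfloor})$ for polytopes by a factor $n$. We have not found it in the literature.

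The proof of Theorem 1.1 has three steps:

1. Rewrite $\Sigma$ as a list of concurrences among chords of a circle (§2).
2. Define a graph all of whose realizations satisfy these concurrences (§§3–4).
3. Realize this graph, starting from any solution (§5).

Theorem 1.2 is proved in §7, independently of the rest.

**Notation:** We write aff and conv for affine and convex hull. Flats are completed projectively whenever we intersect them. Several parameters will be chosen "sufficiently small" or "sufficiently large". The threshold is always locally uniform in the data chosen before, so by a partition of unity the parameter can be taken to depend continuously on those data.

## 2. Chord systems

**Definition 2.1 (Chord system):** A *chord system* has unknowns
$$0=t_1<t_2<\dots<t_{N-1}=1,\qquad t_N=\infty,$$
and a nonempty list of *conditions*. A condition is given by indices
$$1<a^+<a^-<b^-<b^+<N-1,$$
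where both differences $b^\pm-a^\pm$ are odd and at least $3$. It has one of the two types
$$t_{a^+}t_{b^+}=t_{a^-}t_{b^-}\qquad\text{(type 0)},$$
$$(1-t_{a^+})(1-t_{b^+})=(1-t_{a^-})(1-t_{b^-})\qquad\text{(type 1)}.$$

Let $x_1,\dots,x_N$ lie on a circle in this cyclic order. Let $t$ be the projective parameter on the circle that takes the values $0,1,\infty$ at $x_1,x_{N-1},x_N$, and put $t_i=t(x_i)$. Inversion at $x_N$ gives
$$|t_i-t_j|=\frac{\|x_i-x_j\|\,\|x_1-x_N\|\,\|x_{N-1}-x_N\|}{\|x_1-x_{N-1}\|\,\|x_i-x_N\|\,\|x_j-x_N\|}\qquad(i,j<N).\tag{1}$$
The *side* of a condition is the pair $E=\{x_N,x_1\}$ for type 0, and $E=\{x_{N-1},x_N\}$ for type 1.

**Lemma 2.1:** *A condition holds if and only if the lines $x_{a^+}x_{b^+}$, $x_{a^-}x_{b^-}$ and $\operatorname{aff}E$ are concurrent.*

**Proof:** Write the circle as the conic $(1:t:t^2)$. The chord with parameters $t,t'$ meets the chord with parameters $0,\infty$ at $(1:0:-tt')$. This settles type 0. For type 1, replace $t$ by $1-t$. ∎

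**Proposition 2.1:** *From a Shor system $\Sigma$ of size $s$ one can construct in polynomial time a chord system $\Gamma$ with $O(s)$ unknowns and conditions, together with continuous maps $\operatorname{Sol}(\Gamma)\to\operatorname{Sol}(\Sigma)\to\operatorname{Sol}(\Gamma)$, such that the second map is a right inverse of the first. The first map is rational over $\mathbb Q$.*

**Proof:** For increasing triples of reals, write $A\sim B$ if an increasing affine map takes $A$ to $B$.

*Step 1: similar triples.* Introduce the *main unknowns*
$$\bar\eta_n<\dots<\bar\eta_0<\zeta<\eta_0<\dots<\eta_n,$$
subject to the following relations:

- $(\bar\eta_i,\zeta,\eta_i)\sim(\bar\eta_0,\zeta,\eta_0)$ for $1\le i\le n$;
- $(\zeta,\eta_0,\eta_i)\sim(\zeta,\eta_j,\eta_k)$ for each equation $\xi_i\xi_j=\xi_k$;
- $(\zeta,\eta_i,\eta_k)\sim(\bar\eta_k,\bar\eta_j,\zeta)$ for each equation $\xi_i+\xi_j=\xi_k$.

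Put
$$\xi_i=\frac{\eta_i-\zeta}{\eta_0-\zeta}.\tag{2}$$
The relations of the first kind say that the numbers $\zeta-\bar\eta_i$ are proportional to the $\xi_i$. The others then read $1/\xi_i=\xi_j/\xi_k$ and $\xi_i/\xi_k=(\xi_k-\xi_j)/\xi_k$. So (2) solves $\Sigma$.

Conversely, a solution of $\Sigma$ gives main unknowns in $[0.4,0.6]$ that satisfy all relations, namely
$$\zeta=\tfrac12,\qquad \eta_i=\tfrac12+\frac{\xi_i}{10\xi_n},\qquad \bar\eta_i=\tfrac12-\frac{\xi_i}{10\xi_n}.$$

*Step 2: two centers of homothety.* Number the relations as $A_j\sim B_j$, $1\le j\le J$. For each $j$ introduce three new increasing triples $L_j,U_j,R_j$, and prescribe the order
$$0<L_J<\dots<L_1<U_1<\dots<U_J<(\text{main unknowns})<R_1<\dots<R_J<1.\tag{3}$$
Replace the relation $A_j\sim B_j$ by four requirements:

- the pairs $(L_j,A_j)$ and $(U_j,R_j)$ are homothetic from the center $0$;
- the pairs $(L_j,U_j)$ and $(B_j,R_j)$ are homothetic from the center $1$.

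These imply $A_j\sim L_j\sim U_j\sim R_j\sim B_j$.

Conversely, suppose that $A_j\sim B_j$, with the main unknowns placed as in Step 1. Fix numbers $0.2<\tau_1<\dots<\tau_J<0.3$. Let $U_j$ be the triple similar to $A_j$ with first point $\tau_j$ and length $\varepsilon_j$. Write $U_j=kA_j+h=k'B_j+h'$, and put
$$L_j=\frac{k}{1-h}A_j,\qquad R_j=\frac1{k'+h'}U_j.$$
Then $1-U_j=(1-h)(1-L_j)$ and $1-R_j=\frac{k'}{k'+h'}(1-B_j)$, so the four requirements hold.

As $\varepsilon_j\to0$ we have $k,k'\to0$ and $h,h'\to\tau_j$. Hence $L_j$ tends to $0$ from above, $R_j$ tends to $1$ from below, and $U_j$ tends to $\tau_j$. Choosing $\varepsilon_1,\varepsilon_2,\dots$ sufficiently small, one after another, we obtain (3).

*Step 3: the conditions.* In each of the four pairs, the first triple $(u_1,u_2,u_3)$ lies entirely to the left of the second triple $(u_1',u_2',u_3')$. They are homothetic from $0$ exactly when
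$$u_1u_i'=u_iu_1'\qquad(i=2,3).$$
Since $u_1<u_i<u_1'<u_i'$, these equations are nested as Definition 2.1 requires. The center $1$ gives two equations of type 1 in the same way.

It remains to arrange the parities. Give the $\nu$-th unknown in (3) the index $4\nu+1$ if it belongs to some $L_j$ or $R_j$, and the index $4\nu$ otherwise. Let $N=4\nu_{\max}+4$. The unused indices below $N-1$, other than $1$, become unconstrained unknowns. When constructing a solution, fill them in by linear interpolation. Each product above pairs an unknown from some $L_j$ or $R_j$ with an unknown of the other kind, so the differences $b^\pm-a^\pm$ are odd and at least $3$. ∎

## 3. The graph of a chord system

Fix a chord system $\Gamma$. We define a bipartite graph $G_4$, whose two classes are called *points* and *centers*. A center is specified by its set of neighbors.

**Definition 3.1 (The graph $G_4$):** The common part of the construction consists of the points $P=\{x_1,\dots,x_N\}$. For each $i$ modulo $N$, it also has one center adjacent exactly to $x_i$ and $x_{i+1}$, called a *side guard*.

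Each condition, with side $E$, contributes its own new vertices.

1. Two sets of points $Q^\pm=\{q_i^\pm:a^\pm\le i\le b^\pm\}$. Write $E^\pm=\{q^\pm_{a^\pm},q^\pm_{b^\pm}\}$.
2. Three centers $y,y^+,y^-$, called *hubs*. The hub $y$ is adjacent to $P\cup Q^+\cup Q^-$, and $y^\pm$ is adjacent to $P\cup Q^\pm$.
3. Two centers, called *guards*, adjacent exactly to $F$, for each of the following *marked sets* $F$:
$$Q^\pm,\qquad \{x_i,x_{i+1},q_i^\pm,q_{i+1}^\pm\}\ \ (a^\pm\le i<b^\pm),\qquad E\cup E^\pm,\qquad E^+\cup E^-.$$

For $d\ge5$, the graph $G_d$ arises from $G_4$ by adding $d-4$ vertices adjacent to each other and to all other vertices.

We treat all dimensions together. For $d=4$ put $M=\mathbb R^4$. For $d\ge5$ the added vertices form a regular unit simplex in any realization. The points at distance $1$ from all of them form a $4$-dimensional sphere $M$, whose radius $R$ satisfies
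$$R^2=\frac{d-3}{2(d-4)}>\frac12.$$
We regard $M$ as centered at the origin of $\mathbb R^5$. Up to congruence, a realization of $G_d$ in $\mathbb R^d$ is the same as a realization of $G_4$ inside $M$, with Euclidean distances.

For $y\in M$, the set $S(y)=\{x\in M:\|x-y\|=1\}$ is a round $3$-sphere. Denote its center by $y^*$. For $d=4$ we have $y^*=y$. For $d\ge5$, the flat $\operatorname{aff}S(y)$ is the hyperplane $\langle x,y\rangle=R^2-\frac12$, which misses the origin, and $y^*$ is a positive multiple of $y$.

**Lemma 3.1:** *If $y_1,y_2,y_3\in M$ are distinct, then $S(y_1)\cap S(y_2)\cap S(y_3)$ is contained in a circle.*

**Proof:** Suppose that $x$ lies in the intersection. The $y_i$ lie on the sphere $S(x)$, so they are affinely independent. For $d=4$, the points equidistant from them form a plane. For $d\ge5$, they lie in a hyperplane missing the origin, so they are linearly independent. The three equations $\langle\,\cdot\,,y_i\rangle=R^2-\frac12$ then define a plane. In both cases the intersection is a plane section of $S(y_1)$. ∎

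## 4. Every realization solves the chord system

We need the following form of Miquel's theorem.

**Lemma 4.1:** *Let $m\ge4$ be even, and let $u_1,\dots,u_m,v_1,\dots,v_m$ be distinct points of a $2$-sphere. Suppose that the $u_i$ are concyclic, that the $v_i$ are concyclic, and that $u_i,u_{i+1},v_i,v_{i+1}$ are concyclic for $1\le i<m$. Then $u_m,u_1,v_m,v_1$ are concyclic.*

**Proof:** Project stereographically to $\mathbb C$, and take indices modulo $m$. The product
$$\Phi(u)=\prod_i(u_i-u_{i+1})^{(-1)^i}$$
is invariant under Möbius maps, since each point occurs once in the numerator and once in the denominator. Hence $\Phi(u)$ and $\Phi(v)$ are real. The nonzero cross-ratio
$$\lambda_i=\frac{(u_i-u_{i+1})(v_i-v_{i+1})}{(u_i-v_i)(u_{i+1}-v_{i+1})}$$
is real exactly when its four points are concyclic. Since $\prod_i\lambda_i^{(-1)^i}=\Phi(u)\Phi(v)$ and $\lambda_1,\dots,\lambda_{m-1}$ are real, so is $\lambda_m$. ∎

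**Proposition 4.1:** *In every realization of $G_4$ in $M$, the points $x_1,\dots,x_N$ lie on a circle in this cyclic order, and their parameters $t_i$ solve $\Gamma$.*

**Proof:** The set $P$ is adjacent to three hubs, so by Lemma 3.1 it lies on a circle $C$. Let $\Pi$ be the plane of $C$. On a circle, the squared distance from a fixed point is the restriction of an affine function. Applied to the side guard of $x_i,x_{i+1}$, this shows that all other points of $P$ lie strictly on one side of the line $x_ix_{i+1}$. So the cyclic order is as stated.

Fix a condition. All of $P\cup Q^+\cup Q^-$ lies on the $3$-sphere $S(y)$, and we work in the projective closure of its affine hull.

**Claim 1:** *Every marked set $F$ spans a plane, and this plane contains no other point of $P\cup Q^+\cup Q^-$. Moreover, $\Pi$ contains no point of $Q^+\cup Q^-$.*

The set $F$ has at least four points and is adjacent to $y$ and to its two guards. So it lies on a circle, which is the intersection of its plane with $S(y)$. The entire circle is at distance $1$ from the guards. A further point on it would be adjacent to them, contrary to Definition 3.1.

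Similarly, a point of $Q^\pm$ in $\Pi$ would lie on $C$ and be adjacent to $y^\mp$, which it is not.

**Claim 2:** *The line $\operatorname{aff}E^\pm$ meets $\Pi$ in exactly one point $p^\pm$. This point lies on $\operatorname{aff}E$ and on the line $x_{a^\pm}x_{b^\pm}$.*

Drop the sign, and let $\Pi'$ be the plane of $Q$. For $a\le i<b$, the lines $x_ix_{i+1}$ and $q_iq_{i+1}$ are coplanar. They therefore meet in a point $p_i\in\Pi\cap\Pi'$. We have $p_a\ne p_{a+1}$, for otherwise this point would be $x_{a+1}$, which is not in $\Pi'$.

So $\Pi$ and $\Pi'$ share a line and span a $3$-space. Hence $P\cup Q$ lies on a $2$-sphere. Since $b-a+1$ is even, Lemma 4.1 shows that $x_a,x_b,q_a,q_b$ are coplanar. Thus the line $q_aq_b$ meets $x_ax_b$. It also meets $\operatorname{aff}E$, because $E\cup\{q_a,q_b\}$ is marked. Both of these lines lie in $\Pi$, whereas $q_aq_b$ does not. So the two intersection points coincide, which proves Claim 2.

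Finally, suppose that $p^+\ne p^-$. The plane of the marked set $E^+\cup E^-$ contains both points, so it contains $E$. This contradicts Claim 1. Hence $p^+=p^-$, and the condition holds by Lemma 2.1. ∎

## 5. Every solution is realized

We first show how to obtain a guard by moving a hub slightly.

**Lemma 5.1 (Guards):** *Let $X\subset M$ be finite, and let $y\in M$ satisfy $\|x-y\|\le1$ for all $x\in X$. Let $F$ be a nonempty proper subset of $X\cap S(y)$ with $y^*\notin\operatorname{aff}F$. Suppose that an affine function $\ell$ on $\operatorname{aff}S(y)$ vanishes on $F\cup\{y^*\}$ and is negative on the rest of $X\cap S(y)$.*

*Then every neighborhood of $y$ contains infinitely many $f\in M$ that are at distance $1$ from $F$ and at distance less than $1$ from every point of $X\setminus F$.*

**Proof:** Choose an affine function $\ell'$ with $\ell'|_F=0$ and $\ell'(y^*)=1$. If $d\ge5$, extend $\ell$ and $\ell'$ to linear functions on $\mathbb R^5$. In all cases $\ell(y)=0<\ell'(y)$.

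For $\varepsilon>0$, let $f_\varepsilon$ be the mirror image of $y$ in the hyperplane $\ell+\varepsilon\ell'=0$. These points lie in $M$, are distinct, and tend to $y$ as $\varepsilon\to0$.

The points of $F$ lie on the mirror, so they are at distance $1$ from $f_\varepsilon$. For small $\varepsilon$, the other points of $X\cap S(y)$ lie strictly on the side of $f_\varepsilon$, so their distance from it is less than $1$. For the remaining points of $X$, this follows by continuity. ∎

**Proposition 5.1:** *For every solution $(t_i)$ of $\Gamma$, there is a realization of $G_4$ in $M$ in which $x_1,\dots,x_N$ have the parameters $t_i$. It can be chosen to depend continuously on the solution.*

**Proof:** We place the hubs and $P$, then the sets $Q^\pm$, and finally the guards.

*Step 1: two circles.* Use coordinates $(z,w)\in\mathbb R^2\times\mathbb R^2$. For $d\ge5$ there is a fifth coordinate $m$. Put $r=1/10$, and consider the circles in $M$
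$$C=\{\|z\|=r,\ w=0\},\qquad C^*=\{z=0,\ \|w\|=\rho\}.$$
For $d=4$ take $\rho=\sqrt{1-r^2}$. For $d\ge5$, let $C$ and $C^*$ have the fifth coordinates
$$m_0=\sqrt{R^2-r^2},\qquad m_1=(R^2-\tfrac12)/m_0\in(0,R),$$
and take $\rho=\sqrt{R^2-m_1^2}$. In both cases each point of $C$ is at distance $1$ from each point of $C^*$.

Place the $x_i$ on $C$ according to a fixed projective parametrization. Place all hubs on a fixed short arc of $C^*$, with equal angular spacing $2\theta$. The hubs $y^-,y,y^+$ of each condition are to be consecutive, in this order.

Fix a condition, and choose orthonormal axes in the $w$-plane so that $y$ has $w=(0,-\rho)$. Then $(z,w)$ are affine coordinates on $\operatorname{aff}S(y)$, and $S(y)$ has the equation
$$\|z\|^2+w_1^2+\alpha w_2^2+2\beta w_2=r^2,\qquad \alpha\ge1,\quad\beta>0.\tag{4}$$
Indeed, for $d=4$ we have $\alpha=1$ and $\beta=\rho$. For $d\ge5$ we have $m=m_0+\rho w_2/m_1$ on $S(y)$, which gives $\alpha=1+\rho^2/m_1^2$ and $\beta=m_0\rho/m_1$. The center $y^*$ has $z=0$ and $w=(0,-\beta/\alpha)$.

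The points of $S(y)$ with $w_2\ge0$ satisfy $\|z\|^2+\|w\|^2\le r^2$, and also $m>0$ when $d\ge5$. These inequalities define a subset of $M$ of diameter $2r$ that does not depend on the condition. All points of $G_4$ will lie in it.

For a fixed $x\in M$, the squared distance from $x$ to a point $y'\in C^*$ is a constant minus $2\langle w(x),w(y')\rangle$. So the farthest hubs from $x$ are those whose direction is closest to $-w(x)$. Orienting the $w_1$-axis suitably, we obtain:

$(\ast)$ *If $x\in S(y)$ and $w(x)$ is a positive multiple of $(\pm\sin\theta,\cos\theta)$, then $x$ is at distance $1$ from $y$ and $y^\pm$, and at distance less than $1$ from every other hub.*

*Step 2: homogeneous coordinates.* Homogenize (4) with a coordinate $z_\infty$, and put $z_0=rz_\infty-\beta w_2/r$. We obtain the quadratic form
$$-z_0^2+\|z\|^2+w_1^2+(\alpha+\beta^2/r^2)\,w_2^2$$
on a $5$-dimensional space. Write $[\cdot,\cdot]$ for its bilinear form. The points of $S(y)$ correspond to the null rays with $z_0>0$. Linear functions correspond to affine functions on $\operatorname{aff}S(y)$, with the same signs.

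The space is the orthogonal sum of $W=\{w=0\}$, which contains the rays of $C$, and the positive definite plane $W'=\{z_0=0,\ z=0\}$. Let $\omega^\pm\in W'$ be the unit vectors whose $w$-coordinates are positive multiples of $(\pm\sin\theta,\cos\theta)$. The center $y^*$ is represented by a vector
$$Y-\gamma(\omega^++\omega^-),\qquad \gamma>0,\tag{5}$$
where $Y\in W$ has $z=0$ and $z_0>0$.

Put $\tilde t=t$ for a condition of type 0, and $\tilde t=1-t$ for a condition of type 1. Since $(t_i)$ is a solution, there is $\kappa>0$ with $\kappa^2=\tilde t_{a^+}\tilde t_{b^+}=\tilde t_{a^-}\tilde t_{b^-}$. Use on $C$ the projective parameter
$$u=\frac{\tilde t-\kappa}{\tilde t+\kappa}.$$
The two points of $E$ have $u=\pm1$. The other points of $P$ have $|u|<1$, and $u$ is monotone along the polygon from one point of $E$ to the other. Moreover,
$$u_{b^\pm}=-u_{a^\pm}.\tag{6}$$

As for any projective parameter of a conic, there is a basis $n_+,n_-,p$ of $W$ in which the points of $C$ are represented by $u^2n_++n_-+up$. Here $n_\pm$ are null vectors with $z_0>0$, $[n_+,n_-]=-\frac12$, and $p$ is a unit vector orthogonal to both.

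For a large number $T$, put
$$o=Tn_++T^{-1}n_-,\qquad \nu=Tn_+-T^{-1}n_-.$$
Then $o,\nu,p$ are orthogonal, $[o,o]=-1$, and $[\nu,\nu]=1$. After rescaling, $x_i$ is represented by $o+v_i$, where
$$v_i=h_i\nu+\frac{2Tu_i}{u_i^2+T^2}\,p,\qquad h_i=\frac{u_i^2-T^2}{u_i^2+T^2}.$$
The $v_i$ lie in cyclic order on the unit circle of $\operatorname{span}(\nu,p)$. The height $h_i$ is a strictly increasing function of $|u_i|$. Its maximum over $P$ is
$$h_E=-1+\frac{2}{1+T^2},$$
attained exactly on $E$. By (6), its maximum $h^\pm$ over $a^\pm\le i\le b^\pm$ is attained exactly at the two ends of this range.

*Step 3: the points $q_i^\pm$.* For small $\varepsilon>0$ put $\varepsilon'=\sqrt{1-\varepsilon^2}$. Let $q_i^\pm$ be the point represented by
$$o+\varepsilon v_i+\varepsilon'\omega^\pm\qquad(a^\pm\le i\le b^\pm).\tag{7}$$
These are null vectors with $z_0>0$, so they give distinct points of $S(y)$. By $(\ast)$ they are adjacent to exactly the prescribed hubs.

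Carry out this construction for every condition, and let $X$ be the set of all points. Points belonging to different conditions have different directions $w$, so they are distinct. It remains to verify the hypotheses of Lemma 5.1.

*Step 4: the marked sets within $P\cup Q^\pm$.* The set $X\cap S(y^\pm)=P\cup Q^\pm$ spans a $3$-flat $H^\pm$, on which $w$ is parallel to $(\pm\sin\theta,\cos\theta)$. The $w$-coordinate of the center of $S(y^\pm)$ makes the nonzero angle $\theta$ with this line, so the center is not in $H^\pm$. Therefore every affine function on $H^\pm$ extends to one that vanishes at this center. Thus Lemma 5.1 applies at the hub $y^\pm$ to the vertex set of every proper face of the $3$-polytope $\operatorname{conv}(P\cup Q^\pm)$.

To find these faces, use the projective chart in which the coefficient of $o$ is $1$. This coefficient is positive on all the points involved, so the change of chart preserves faces. By (7), the polygons $P$ and $Q^\pm$ lie in parallel planes, and $Q^\pm$ is a positively homothetic copy of a subpolygon of $P$.

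Both polygons are faces, and so are the sides of $P$. A side of $P$ and a side of $Q^\pm$ with the same outer normal together form a face. This applies to $x_ix_{i+1}$ and $q_i^\pm q_{i+1}^\pm$. It also applies to $E$ and $E^\pm$, whose outer normal is $\nu$.

Lemma 5.1 therefore supplies all side guards, and the guards of all marked sets except $E^+\cup E^-$.

*Step 5: the marked set $E^+\cup E^-$.* Here we use the hub $y$, for which $X\cap S(y)=P\cup Q^+\cup Q^-$. Write $Y=An_++Bn_-+B'p$. Since $Y$ is timelike with $z_0>0$, we have $A,B>0$. The coefficients of $o$ and $\nu$ in $Y$ are
$$Y_o=\tfrac12(A/T+BT),\qquad Y_\nu=\tfrac12(A/T-BT),$$
so $|Y_\nu|<Y_o$.

Define a linear function $\Lambda$, depending on a number $\lambda$, by
$$\Lambda(p)=0,\qquad\Lambda(\nu)=1,\qquad\Lambda(o)=\lambda,\qquad \Lambda(\omega^\pm)=-\frac{\lambda+\varepsilon h^\pm}{\varepsilon'}.$$
On the vector (7) it takes the value $\varepsilon(h_i-h^\pm)$. So it vanishes on $E^+\cup E^-$ and is negative on the rest of $Q^+\cup Q^-$. On $o+v_i$ it takes the value $\lambda+h_i\le\lambda+h_E$.

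Choose $\lambda$ so that $\Lambda$ vanishes on (5). This means
$$\lambda Y_o+Y_\nu+\frac{\gamma}{\varepsilon'}\bigl(2\lambda+\varepsilon h^++\varepsilon h^-\bigr)=0.$$
As $\varepsilon\to0$,
$$\lambda\ \longrightarrow\ \frac{-Y_\nu}{Y_o+2\gamma}\ <\ 1-\frac{2\gamma}{Y_o+2\gamma}.$$
Now $Y_o=O(T)$, whereas $-h_E=1-2/(1+T^2)$. Hence $\lambda+h_E<0$ if first $T$ is chosen large and then $\varepsilon$ small. So $\Lambda$ is negative on $P$.

Finally, $y^*\notin\operatorname{aff}(E^+\cup E^-)$. Indeed, suppose that a linear combination of vectors (7) equals (5). Comparing the coefficients of $\omega^\pm$, its coefficient of $o$ would be $-2\gamma/\varepsilon'<0$. But $Y_o>0$.

So Lemma 5.1 supplies the guards of $E^+\cup E^-$ as well.

*Step 6: conclusion.* Choose all guards close to their hubs. Then all centers lie near the short arc of $C^*$, so their mutual distances are less than $1$. Distances between points are at most $2r<1$. A point and a center are at distance at most $1$, with equality exactly when they are adjacent in $G_4$.

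The two guards of a marked set are chosen distinct, and the hubs are distinct. Any other two centers have different neighbors. So we have a realization.

As for continuity, the only choices were parameters that are sufficiently small or large, and the functions $\ell,\ell'$ of Lemma 5.1. The admissible functions form convex sets, and they can be chosen continuously near each solution. A partition of unity gives a continuous global choice. ∎

## 6. Proof of the universality theorem

**Proof of Theorem 1.1:** Let $\Gamma$ be the chord system of Proposition 2.1, and let $G=G_d$. There are $O(s)$ conditions, and each contributes $O(N)=O(s)$ vertices. So $G$ has $O(s^2)$ vertices and can be written down in polynomial time.

Proposition 4.1, followed by formula (2), defines $\pi$. Proposition 2.1, followed by Proposition 5.1, defines $\sigma$. By construction $\pi\circ\sigma=\mathrm{id}$.

By (1), both $t_i^2$ and $(1-t_i)^2$ are products of ratios of squared distances, and
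$$t_i=\tfrac12\bigl(1+t_i^2-(1-t_i)^2\bigr).$$
Together with (2), this shows that $\pi$ is continuous and rational in the stated sense. ∎

**Proof of Corollary 1.1:**

1. Definition 1.1 is a system of polynomial equations and inequalities, so the problem lies in $\exists\mathbb R$. By Theorem 1.1, $G$ is realizable exactly when $\Sigma$ is solvable. Now apply (S1).

2. The map $\sigma$ embeds $\operatorname{Sol}(\Sigma)$ as a retract of $\mathcal R_d(G)$, and $\pi$ is invariant under congruences. Apply (S2).

3. A subset of $\mathbb F^d$ with diameter graph $G$ has its ratios of squared distances in $\mathbb F$. Through $\pi$ it gives a solution of $\Sigma$ in $\mathbb F$. Apply (S3).

4. Take the system $\xi_0+\xi_0=\xi_1$ and $\xi_i\xi_i=\xi_{i+1}$ for $1\le i<k$. Its solution has $\xi_k=2^{2^{k-1}}$, and its graph has $O(k^2)$ vertices. By (2), in every realization two of the parameters differ by $\eta_0-\zeta<1/\xi_k$. If $\delta$ is the least distance in the realization, then (1) shows that any two of the finite parameters differ by at least $\delta^3$. Hence $\delta<\xi_k^{-1/3}$. ∎

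## 7. The number of vertices of a ball polytope

Example 5.1 of [KMP] shows that in $\mathbb R^3$ the circle common to two spheres can be cut into arbitrarily many edges by further unit balls. In higher dimensions such a circle can first be split into many parallel circles, all of which are then cut at once.

**Proof of Theorem 1.2:** For the upper bound, lift $x$ to $(x,\|x\|^2)$. Then $\mathcal B(V)$ becomes the intersection of a paraboloid with a polyhedron in $\mathbb R^{d+1}$ defined by $n$ inequalities. Each vertex of $\mathcal B(V)$ lifts to a face of dimension at most $1$, and such a face meets the paraboloid at most twice. By the upper bound theorem [Mc], there are $O(n^{\lfloor(d+1)/2\rfloor})$ such faces.

For the lower bound put $m=\lceil d/2\rceil-1$, so that $d-1$ equals $2m$ or $2m+1$. Write $\mathbb R^d=\mathbb R^2\times\mathbb R^{d-2}$, with coordinates $(z,w)$. Put $r=3/4$ and $\rho=\sqrt{1-r^2}$. Let $C$ be the circle $\{\|z\|=r,\ w=0\}$. Let $D$ be the sphere of radius $\rho$ about the origin of $\mathbb R^{d-2}$. Its dimension $d-3$ is positive. Fix an integer $k\ge2$.

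*Step 1: independent tangent lines.* In a small cap of $D$, choose points $g_1,\dots,g_m$ and tangent lines at them that together span a flat of dimension $2m-1$.

This can be done one line at a time. Suppose that the first $j<m$ lines span a flat $A$, of dimension $2j-1\le d-4$. Choose $g_{j+1}$ in the cap and outside $A$. The flat spanned by $A$ and $g_{j+1}$ has dimension at most $d-3$. It is not the tangent hyperplane at $g_{j+1}$, because it contains $g_1$. So some tangent line at $g_{j+1}$ is not contained in it.

If $d$ is even, the $m$ lines span a hyperplane of $\mathbb R^{d-2}$, and we add a point $g_0$ of the cap outside this hyperplane. In either case, an affine function on $\mathbb R^{d-2}$ can be prescribed arbitrarily and uniquely by its values at the $g_j$ and its slopes along the lines.

*Step 2: heights.* Let $g_j(\tau)$ be a unit speed arc of $D$ with $g_j(0)=g_j$, tangent to the $j$-th line. For small $\delta>0$, take the points $g_j(\delta i)$ with $1\le i\le k$ and $1\le j\le m$, and give $g_j(\delta i)$ the height $\delta^2i^2$. If $g_0$ is present, include it with height $0$. Denote these points by $w_l$ and their heights by $h_l$.

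Fix a multi-index $(i_1,\dots,i_m)\in\{1,\dots,k-1\}^m$. For small $\delta$, there is a unique affine function $\varphi$ that agrees with the heights at the $d-1$ points $g_j(\delta i_j)$, $g_j(\delta(i_j+1))$ and, if present, $g_0$. Its gradient is $O(\delta)$.

Therefore $\delta^{-2}\varphi(g_j(\delta i))$ tends, as $\delta\to0$, to the affine function of $i$ that equals $i^2$ at $i_j$ and $i_j+1$. For small $\delta$, it follows that $\varphi(w_l)<h_l$ at all the remaining points. Hence the polyhedron of affine functions
$$\Delta=\{\varphi:\varphi(w_l)\le h_l\text{ for all }l\}$$
has at least $(k-1)^m$ simple vertices. Fix such a $\delta$.

*Step 3: many parallel circles.* Take unit balls centered at the points $(0,(1-\varepsilon h_l)w_l)$. Substitute
$$\|z\|^2+\|w\|^2-r^2=2\rho^2\varepsilon U,\qquad w=2\rho^2\varepsilon w'.$$
The point $(z,w)$ lies in the $l$-th ball exactly when
$$U-2(1-\varepsilon h_l)\langle w',w_l\rangle\le h_l(1-\varepsilon h_l/2).$$
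These inequalities are linear in $(U,w')$. As $\varepsilon\to0$ they tend to those of $\Delta$, with $\varphi=U-2\langle w',\cdot\rangle$.

Simple vertices persist under small perturbations. So for small $\varepsilon$ we obtain $(k-1)^m$ distinct circles of the form $\{\|z\|=\text{const},\ w=\text{const}\}$, all tending to $C$ as $\varepsilon\to0$. Each lies on exactly $d-1$ of the unit spheres, with linearly independent normals, and strictly inside the other balls.

*Step 4: cutting the circles.* Choose $k$ distinct unit vectors $e_1,\dots,e_k\in\mathbb R^2$ close to each other. Add the unit balls centered at $(-(1-r+\eta)e_i,\,0)$. The farthest point of $C$ from the $i$-th center is $(re_i,0)$, at distance $1+\eta$. So for small $\eta>0$ the new spheres cross $C$ transversally and cut off $k$ short arcs with disjoint closures.

Fix $\eta$, and then take $\varepsilon$ small. Each circle of Step 3 is cut in the same way, and its $2k$ crossing points are vertices of the ball polytope. With at most $(m+1)k+1$ balls we have obtained at least
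$$2k(k-1)^m$$
vertices. For intermediate values of $n$, add cutting balls. This proves the lower bound.

The centers form two small clusters, at a distance close to $\sqrt{(1-r)^2+\rho^2}=1/\sqrt2$ from each other. So their diameter is less than $1$. ∎

## 8. Remarks and questions

**Remarks 8.1:**

1. Both proofs fail for $d=3$ for the same reason. The centers of the unit spheres through a given circle form a sphere of dimension $d-3$. For $d=3$ there are just two of them, so a polygon cannot carry many hubs and a circle cannot be split.
2. The graphs $G_4$ are bipartite. Theorem 1.1 therefore says nothing about chromatic numbers, and it does not bear on Borsuk's problem in $\mathbb R^4$.

Theorem 1.1 gives a retraction onto $\operatorname{Sol}(\Sigma)$, not a homotopy equivalence. For instance, the triples of hubs may be placed in any order.

**Question 8.1:** *Is every finite simplicial complex homotopy equivalent to the space of realizations, modulo congruence, of some graph in $\mathbb R^4$?*

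In our construction, $G_4$ records only some of the incidences on the boundary of the ball polytope generated by the centers.

**Question 8.2:** *Is it $\exists\mathbb R$-complete to recognize the full face structures of ball polytopes in $\mathbb R^4$?*
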